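\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ls}{\lesssim}
\newcommand{\lss}{\lesssim_*}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

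\title{\bf\Large Markov Approximations of the Identity on Spaces of Homogeneous Type and Their Applications to Fractional Derivatives
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 46E36, 26A33, 35K08, 60J76.\endgraf
{\it Key words and phrases.} space of homogeneous type, fractional derivative, approximation of the identity, stable-like heat kernel, Triebel--Lizorkin space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.7cm}
\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $(X,d,\mu)$ be a doubling metric measure space and $0<\gamma<\beta<1$. In this article, the author constructs a symmetric jump kernel, comparable with $[\mu(B(x,d(x,y)))\,d(x,y)^\beta]^{-1}$, whose heat kernel is H\"older continuous of the prescribed order $\gamma$. For this approximation of the identity and every $\alpha\in(0,\gamma)$, the fractional derivative $D_\alpha$ and the fractional integral $I_\alpha$ of Gatto, Segovia, and V\'agi are mutually inverse up to a constant, the domain of $D_\alpha$ in $L^p(X)$ is the Triebel--Lizorkin space $F^\alpha_{p,2}(X)$, and Schauder estimates hold. Invertibility and the description of the domain were previously known only for small $\alpha$. The author also shows that, for Coifman's approximation of the identity, $D_\alpha I_\alpha$ may fail to be invertible. The new point is that the jump rates are obtained from a fixed point argument, which raises them exactly where the heat kernel oscillates too much. Neither a Poincar\'e inequality nor a reverse doubling condition is needed.}
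\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Fractional powers of the Laplacian are a basic tool of harmonic analysis on $\R^n$. For $\alpha\in(0,1)$, the operator $(-\Delta)^{\alpha/2}$ integrates the differences $f(x)-f(y)$ against a positive kernel, and its inverse is the Riesz potential. Its domain in $L^p$, $p\in(1,\infty)$, is the Triebel--Lizorkin space $F^\alpha_{p,2}(\R^n)$, which Strichartz \cite{str} described in 1967 by mean differences.

A natural general setting for these objects is a \emph{space of homogeneous type} of Coifman and Weiss \cite{cw}, that is, a set $X$ with a quasi-metric $\varrho$ and a doubling measure $\mu$. By Mac\'{\i}as and Segovia \cite{ms}, after passing to an equivalent quasi-metric, the space is \emph{of order $\vartheta$} for some $\vartheta\in(0,1]$, which means that
$$|\varrho(x,z)-\varrho(y,z)|\le C\varrho(x,y)^\vartheta[\varrho(x,z)+\varrho(y,z)]^{1-\vartheta}.$$
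It is called \emph{normal} if the measure of a ball is comparable with its radius. On a space of order $\vartheta$, the function $d(x,y):=\sup_z|\varrho(x,z)^\vartheta-\varrho(y,z)^\vartheta|$ is a metric comparable with $\varrho^\vartheta$, and orders in $(0,\vartheta)$ for $\varrho$ correspond to orders in $(0,1)$ for $d$.

It is therefore enough to work on a \emph{doubling metric measure space} $(X,d,\mu)$. Thus $\mu$ is a Borel measure, $V(x,r):=\mu(B(x,r))\in(0,\infty)$, and there are constants $C_\mu$ and $Q$ such that
\begin{equation}\label{doub}
V(x,\lambda r)\le C_\mu\lambda^QV(x,r)\quad\text{for any }x\in X,\ r>0,\text{ and }\lambda\ge1.
\end{equation}
The space may be bounded or incomplete, and $\mu$ may have atoms.

In 1996, Gatto, Segovia, and V\'agi \cite{gsv} introduced a fractional calculus on normal spaces of order $\vartheta$. Starting from Coifman's non-negative symmetric approximation of the identity $\{S_r\}_{r>0}$ (see \cite{djs}), they defined, up to normalization,
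\begin{equation}\label{DI}
D_\alpha f:=\int_0^\infty(f-S_rf)\,r^{-\alpha}\,\frac{dr}r\quad\text{and}\quad I_\alpha f:=\int_0^\infty S_rf\,r^\alpha\,\frac{dr}r.
\end{equation}
They proved that $D_\alpha I_\alpha$ is a Calder\'on--Zygmund operator for $\alpha\in(0,\vartheta)$ and, by a method of Nahmod \cite{nah}, that it is invertible on $L^2$ when $\alpha$ is \emph{sufficiently small}. Later, Gatto and V\'agi \cite{gv} identified the Sobolev spaces defined by $D_\alpha$ with Triebel--Lizorkin spaces. Yang \cite{yang} and Hartzstein and Viviani \cite{hv} obtained lifting properties on Besov and Triebel--Lizorkin spaces, and Marcos \cite{mar} inverted Bessel potentials on Ahlfors regular spaces. All these inversion results need the order to be small, since they come from perturbing the identity. This leaves two questions.

\begin{question}\label{q1}
For Coifman's approximation of the identity, is $D_\alpha I_\alpha$ invertible for every $\alpha\in(0,\vartheta)$?
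\end{question}

\begin{question}\label{q2}
Given a space of homogeneous type and $\alpha\in(0,\vartheta)$, is there \emph{some} non-negative symmetric approximation of the identity for which $D_\alpha I_\alpha$ is invertible and the domain of $D_\alpha$ in $L^p$ is $F^\alpha_{p,2}$?
\end{question}

Positivity is what makes Question \ref{q2} difficult. Operators of order $\alpha$ that are diagonal in the wavelet basis of Auscher and Hyt\"onen \cite{ah} are easy to invert, but their kernels have no definite sign. A positive kernel, on the other hand, defines a stable-like process in the sense of Chen and Kumagai \cite{ck}. There is a well developed theory of size estimates for the heat kernels of such processes; see \cite{ckw,mur} and their references. However, the H\"older continuity in \cite{ck}, as well as the recent elliptic estimates of Schleef \cite{sch} on doubling spaces, comes with an unspecified small exponent. For Question \ref{q2} one needs an exponent larger than $\alpha$.

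In this article, we answer both questions. The answer to Question \ref{q1} is negative (Theorem \ref{thm-counter}), and the answer to Question \ref{q2} is affirmative on every space (Theorem \ref{thm-frac}). The latter rests on our main result, Theorem \ref{thm-main}: \emph{every doubling metric measure space carries a stable-like semigroup whose kernel is H\"older continuous with an exponent as close to $1$ as we wish}.

We do not prove regularity for a given jump kernel. Instead, we attach an adjustable jump rate to each dyadic scale and location, and encode the heat kernel at all times in one Hilbert space valued map $\Phi$. Brouwer's theorem gives rates that are large exactly where $\Phi$ nearly attains its H\"older seminorm. Testing the equation for $\Phi$ against a Lipschitz comparison map then bounds this seminorm. In finite graphs, a related link between optimal conductances and Lipschitz embeddings is known from the duality theory of the fastest mixing problem \cite{sbxd,ghw}. Here the rates must also stay comparable with fixed ones through infinitely many scales, and we achieve this by leaving periodic gaps in the set of scales.

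Section \ref{s2} collects elementary estimates and three known theorems.

In Section \ref{s3}, we introduce jump operators with adjustable weights and estimate their kernels.

Section \ref{s4} contains the choice of the weights, which is the core of the argument.

In Section \ref{s5}, we pass to the limit and obtain the Markov approximation of the identity.

Sections \ref{s6} and \ref{s7} are devoted, respectively, to Questions \ref{q2} and \ref{q1}.

We close this section with some notation. We write $V(x,y):=V(x,d(x,y))$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(X)}$. The symbol $[f]_s$ stands for $\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^s$, computed for the continuous representative of $f$, and $\CM$ is the Hardy--Littlewood maximal operator. An integral operator and its kernel share one symbol. Through Section \ref{s5}, the constants $c$, $C$, and those implicit in $\ls$ and $\sim$ depend only on $C_\mu$, $Q$, $\beta$, and $\gamma$. Afterwards they may also depend on the other parameters of the statement.

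\section{Preliminaries}\label{s2}

In this section, we fix the functions from which our operators are built. Let $0<\gamma<\beta<1$. Since increasing $\gamma$ only strengthens our results, we assume that $\beta<2\gamma$. Set
$$E_r(x,y):=\frac1{V(x,r+d(x,y))}\left[\frac r{r+d(x,y)}\right]^\beta\quad\text{and}\quad J_0(x,y):=\frac{\mathbf 1_{\{x\ne y\}}}{V(x,y)\,d(x,y)^\beta}.$$

\begin{lemma}\label{lem-E}
Let $0<\ell\le r$ and $\lambda\ge1$.
\begin{enumerate}
\item $E_r(x,y)\sim E_r(y,x)$ and $E_\ell\ls(r/\ell)^QE_r$. Moreover, $E_r(x',y)\sim E_r(x,y)$ if $d(x,x')\le r$ or $d(x,x')\le[r+d(x,y)]/2$.
\item $\int_XE_r(x,y)|f(y)|\,d\mu(y)\ls\CM f(x)$ and $\int_{d(x,y)>\lambda r}E_r(x,y)\,d\mu(y)\ls\lambda^{-\beta}$.
\item $\int_XE_r(x,z)E_\ell(z,y)\,d\mu(z)\ls E_r(x,y)$.
\item $\int_X\min\{1,d(x,y)/r\}J_0(x,y)\,d\mu(y)\ls r^{-\beta}$, and $J_0(x,y)\ls r^{-\beta}E_r(x,y)$ if $d(x,y)\ge r$.
\item There is a continuous $q_r\sim E_r$ such that $|\log q_r(x,y)-\log q_r(x',y)|\ls d(x,x')/r$.
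\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i), (ii), and (iv) follow from \eqref{doub} and summation over dyadic annuli; (iv) uses $\beta<1$. In (iii), if $d(x,y)\le r$ or $d(x,z)\ge d(x,y)/2$, then $E_r(x,z)\ls E_r(x,y)$. Otherwise $E_\ell(z,y)\ls E_r(x,y)$. In both cases we integrate the remaining factor.

For (v), let $W(y,\rho):=\int_X[1+d(y,z)/\rho]^{-Q-1}\,d\mu(z)$. Then $W(y,\rho)\sim V(y,\rho)$ and $0\le\rho\,\partial_\rho\log W\le Q+1$. Take $q_r(x,y):=(r/\rho)^\beta/W(y,\rho)$ with $\rho:=r+d(x,y)$.
\end{proof}

For each \emph{dyadic} number $\ell\in2^\Z$, fix a maximal $\ell$-separated subset of $X$. Let $\CA$ be the countable set of pairs $e=(\ell_e,z_e)$ such that $\ell_e$ is dyadic and $z_e$ belongs to the corresponding subset. Put
$$\varphi_e(x):=\left[1+\frac{d(x,z_e)}{\ell_e}\right]^{-3Q-5},\quad m_e:=\int_X\varphi_e\,d\mu,\quad d\pi_e:=\frac{\varphi_e\,d\mu}{m_e}.$$
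For a function $f$ with values in a real Hilbert space, write
$$f_e:=\int_Xf\,d\pi_e\quad\text{and}\quad\sigma_e(f):=\left(\int_X|f-f_e|^2\,d\pi_e\right)^{1/2}.$$
Finally, let
$$\omega_\ell(x):=\sum_{\ell_e=\ell}\varphi_e(x)\quad\text{and}\quad A_\ell(x,y):=\sum_{\ell_e=\ell}\frac{\varphi_e(x)\varphi_e(y)}{m_e},$$
so that $A_\ell1=\omega_\ell$.

\begin{lemma}\label{lem-phi}
Let $e\in\CA$ and let $\ell$ be dyadic.
\begin{enumerate}
\item $m_e\sim V(z_e,\ell_e)$ and $\int_X[1+d(x,z_e)/\ell_e]^{2Q+4}\,d\pi_e(x)\ls1$.
\item If $d(x,y)\le\ell_e$, then $|\varphi_e(x)-\varphi_e(y)|\ls\varphi_e(y)\,d(x,y)/[\ell_e+d(x,z_e)]$.
\item $\omega_\ell\sim1$ and $\sum_{\ell_e=\ell}\varphi_e(x)[1+d(x,z_e)/\ell]\ls1$.
\item $A_\ell(x,y)\ls V(x,\ell+d(x,y))^{-1}[1+d(x,y)/\ell]^{-2}$, and $A_\ell(x,y)\gtrsim1/V(x,\ell)$ if $d(x,y)\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{doub}, for $\lambda\ge1$, the ball $B(x,\lambda\ell)$ contains at most $C\lambda^Q$ points $z_e$ with $\ell_e=\ell$, and $B(x,\ell)$ contains at least one. Together with annular summation and the mean value theorem, this gives (i)--(iii) and the lower bound in (iv). For the upper bound, use $1/m_e\ls[1+d(x,z_e)/\ell]^Q/V(x,\ell)$ and
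$$1+d(x,y)/\ell\le[1+d(x,z_e)/\ell][1+d(y,z_e)/\ell].$$
They show that the term indexed by $e$ is at most
$$CV(x,\ell)^{-1}[1+d(x,y)/\ell]^{-Q-2}[1+d(x,z_e)/\ell]^{-Q-1},$$
and it remains to sum over $e$.
\end{proof}

We now state the three known results that we use. The first is a special case of a theorem of Mosco \cite{mos}.

\begin{lemma}\label{lem-mosco}
Let $\CE_n$ and $\CE$ be closed, densely defined, non-negative quadratic forms on $L^2(X)$, set equal to $\infty$ off their domains, with associated operators $L_n$ and $L$. Suppose that $\CE(f)\le\liminf\CE_n(f_n)$ whenever $f_n\to f$ weakly, and that $\CE_n(f)\to\CE(f)$ whenever $\CE(f)<\infty$. Then $e^{-tL_n}\to e^{-tL}$ strongly for every $t>0$.
\end{lemma}

The second is due to Cowling \cite{cow}.

\begin{lemma}\label{lem-cow}
Let $L\ge0$ be self-adjoint, suppose that $e^{-tL}$ is a contraction on every $L^p(X)$, and let $p\in(1,\infty)$. Then there is a $\phi\in(0,\pi/2)$ such that $\|m(L)\|_{L^p\to L^p}\le C_p\sup|m|$ for every bounded holomorphic function $m$ on $\{|\arg z|<\phi\}$, where $m(0):=0$.
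\end{lemma}

The third is the Fefferman--Stein inequality in the form given in \cite{gly}.

\begin{lemma}\label{lem-fs}
If $p\in(1,\infty)$, then $\|(\sum_k[\CM f_k]^2)^{1/2}\|_p\le C_p\|(\sum_k|f_k|^2)^{1/2}\|_p$.
\end{lemma}

\section{Jump operators with adjustable weights}\label{s3}

In this section, we define a family of jump operators and prove estimates that are uniform over the family. The family depends on two powers of two, $2\le G<M$, and on a number $K\ge1$, all to be fixed in Section \ref{s4}. \emph{Constants denoted by $C_*$, or implicit in $\lss$, may depend on $G$, $M$, and $K$; the other constants do not.} No constant depends on the parameters $n$ and $\theta$ below unless we say so.

\begin{definition}
For $k\in\Z$, let $r_k:=M^{-k}$ and $t_k:=r_k^\beta$. For $e\in\CA$, define $k(e)$ by $r_{k(e)}\le\ell_e<r_{k(e)-1}$. We call $e$ \emph{basic} if $\ell_e=r_{k(e)}$, and \emph{free} if $\ell_e\le r_{k(e)-1}/G$. Given $\theta\in[0,1]^\CA$ vanishing off the free indices, let
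$$\kappa_e:=t_{k(e)}^{-1}\left(\mathbf 1_{\{e\text{ basic}\}}+K\theta_e\right)\quad\text{and}\quad J^\theta(x,y):=\sum_{e\in\CA}\kappa_e\frac{\varphi_e(x)\varphi_e(y)}{m_e}.$$
For $n\in\N$, let
$$L_n^\theta f(x):=\sum_{\ell_e\ge r_n}\kappa_e\varphi_e(x)[f(x)-f_e].$$
We also set $U_kf:=\omega_{r_k}^{-1}A_{r_k}f$.
\end{definition}

Every basic index is free, and $\kappa_e=0$ when $\ell_e$ lies in a \emph{gap} $(r_k/G,r_k)$. The operator $L_n^\theta$ is symmetric, and it is bounded on every $L^p(X)$ and on the bounded Borel functions. It has the form $\int_X[f(x)-f(y)]J_n^\theta(x,y)\,d\mu(y)$ with $0\le J_n^\theta\le J^\theta$.

\begin{lemma}\label{lem-J}
If $x\ne y$, then $J_0(x,y)\lss J^\theta(x,y)\lss J_0(x,y)$. If, in addition, $d(x,x')\le d(x,y)/2$, then
$$|J^\theta(x,y)-J^\theta(x',y)|\lss\frac{d(x,x')}{d(x,y)}J_0(x,y).$$
\end{lemma}

\begin{proof}
We have $\kappa_e\lss\ell_e^{-\beta}$ and $|\varphi_e(x)-\varphi_e(x')|\ls[\varphi_e(x)+\varphi_e(x')]\,d(x,x')/\ell_e$. The two upper bounds follow by summing Lemma \ref{lem-phi}(iv) over dyadic $\ell$, since $\beta+1<2$. For the lower bound, keep only the term $t_k^{-1}A_{r_k}(x,y)$ with $r_{k+1}<d(x,y)\le r_k$.
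\end{proof}

The proof of the next lemma splits off jumps by Duhamel's formula, a standard device for heat kernels of jump processes (see \cite{bgk}).

\begin{lemma}\label{lem-upper}
Let $k\le n$, $y\in X$, and $q:=q_{r_k}(\cdot,y)$. Then $e^{-sL_n^\theta}q\lss q$ for $s\in[0,2t_k]$. For $s\in[t_{k+1},2t_k]$, the operator $e^{-sL_n^\theta}U_n$ has a non-negative kernel bounded by $C_*E_{r_k}$.
\end{lemma}

\begin{proof}
For $k-1\le j\le n$, let $\CL_j:=L_n^\theta+\sum_{i=k}^jt_i^{-1}A_{r_i}$. Then $\CL_j=L_j'+\sum_{i=k}^jt_i^{-1}\omega_{r_i}$, where $L_j'$ is a jump operator whose kernel lies between $0$ and $J_n^\theta$. In particular, $e^{-s\CL_j}$ is symmetric and preserves positivity.

Treating jumps of size at most $r_k$ by Lemma \ref{lem-E}(iv) and (v), and longer jumps by Lemma \ref{lem-E}(iii) and (iv), we get $|L_j'q|\lss t_k^{-1}q$. Hence $\CL_jq\ge(\lambda_j-C_*t_k^{-1})q$, where $\lambda_{k-1}:=0$ and $\lambda_j:=c/t_j$ for $j\ge k$. Differentiating in $s$, we obtain
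\begin{equation}\label{super}
e^{-s\CL_j}q\lss e^{-\lambda_js}q\quad\text{for }s\in[0,2t_k].
\end{equation}
The case $j=k-1$ is the first assertion.

Next, Duhamel's formula gives
$$e^{-sL_n^\theta}=e^{-s\CL_n}+\sum_{j=k}^nt_j^{-1}\int_0^se^{-\tau\CL_j}A_{r_j}e^{-(s-\tau)\CL_{j-1}}\,d\tau.$$
We have $A_{r_j}\ls E_{r_j}\ls M^{(j-k)Q}E_{r_k}$. Applying \eqref{super} in each variable, which symmetry allows, we see that the $j$th term has kernel at most
$$C_*(s/t_j)M^{(j-k)Q}e^{-\lambda_{j-1}s}E_{r_k}.$$
For $s\in[t_{k+1},2t_k]$, these bounds add up to at most $C_*E_{r_k}$. By Lemma \ref{lem-E}(iii), this bound survives composition with $U_n$. Finally, by \eqref{super}, the kernel of $e^{-s\CL_n}U_n$ is at most $C_*M^{(n-k)Q}e^{-\lambda_ns}E_{r_k}\lss E_{r_k}$.
\end{proof}

We now assemble the kernels at different times into one map. Fix $x_0\in X$ and let
$$\chi_n(x):=\min\{1,(2-d(x,x_0)/r_{-n})_+\}.$$
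For $|j|\le n$, let $h_j$ be the kernel of $t_j^{-1}\int_{t_j}^{2t_j}e^{-sL_n^\theta}U_n\,ds$, and define
$$\Phi_j(x):=r_j^\gamma\chi_n(x)\frac{h_j(x,\cdot)}{\sqrt{q_{r_j}(x,\cdot)}}\in L^2(X).$$
The map $\Phi=\Phi^\theta:=(\Phi_j)_{|j|\le n}$ takes values in the Hilbert space $L^2(X)^{2n+1}$ and vanishes outside $B(x_0,2r_{-n})$. We denote Hilbert norms of its values by $|\cdot|$.

\begin{lemma}\label{lem-Phi}
For any $x\in X$ and $|j|\le n$,
\begin{equation}\label{source}
|\Phi_j(x)|\lss r_j^\gamma\quad\text{and}\quad|L_n^\theta\Phi_j(x)|\lss r_j^{\gamma-\beta}.
\end{equation}
For any finite set $F$ of free indices, $\theta\mapsto\Phi^\theta$ is continuous from $[0,1]^F$ into the bounded maps with the supremum norm.
\end{lemma}

\begin{proof}
Write $r:=r_j$, $q:=q_r$, and $Z(x,y):=\chi_n(x)q(x,y)^{-1/2}$. Lemma \ref{lem-upper} gives $h_j\lss q$, and hence the first bound. Acting in $x$, the operator $L_n^\theta$ maps $h_j$ to the kernel of $t_j^{-1}(e^{-t_jL_n^\theta}-e^{-2t_jL_n^\theta})U_n$, so $|L_n^\theta h_j|\lss r^{-\beta}q$. Moreover,
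$$L_n^\theta(Zh_j)(x,y)=Z(x,y)L_n^\theta h_j(x,y)+\int_X[Z(x,y)-Z(x',y)]h_j(x',y)J_n^\theta(x,x')\,d\mu(x').$$
If $d(x,x')\le r$, then $|Z(x,y)-Z(x',y)|\ls q(x,y)^{-1/2}d(x,x')/r$. By Lemma \ref{lem-E}, the first term, the integral over $d(x,x')\le r$, and the part of the remaining integral containing $Z(x,y)$ are therefore all at most $C_*r^{-\beta}q(x,y)^{1/2}$. The part containing $Z(x',y)$ has $L^2$ norm in $y$ at most $C_*r^{-\beta}$, by Minkowski's inequality and the first bound. This proves \eqref{source}.

For continuity, Lemma \ref{lem-E}(iii) shows that $|u|\le q(\cdot,y)$ implies
$$|(L_n^\theta-L_n^{\theta'})u|\le C_{n,F}|\theta-\theta'|\,q(\cdot,y),$$
where the constant now depends also on $n$ and $F$. Duhamel's formula and the first assertion of Lemma \ref{lem-upper} then give $|h_j^\theta-h_j^{\theta'}|\le C_{n,F}'|\theta-\theta'|\,q$.
\end{proof}

\section{Choice of the weights}\label{s4}

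In this section, we prove the following proposition.

\begin{proposition}\label{prop-core}
The numbers $G$, $M$, and $K$ can be chosen, depending only on $C_\mu$, $Q$, $\beta$, and $\gamma$, so that for every $n\in\N$ there is a $\theta$ satisfying
$$|\Phi^\theta(x)-\Phi^\theta(y)|\lss[d(x,y)+r_n/G]^\gamma\quad\text{for any }x,y\in X.$$
\end{proposition}

We first define $\theta$. Fix $n$, put $\eps:=r_n/G$, and let $\delta\in(0,1)$ be a small number to be chosen later. Set
$$a(\theta):=1+\sup_{x,y\in X}\frac{|\Phi^\theta(x)-\Phi^\theta(y)|}{[d(x,y)+\eps]^\gamma}.$$
This number is finite, because $\Phi^\theta$ is bounded and $\eps>0$. Consider the map $\theta\mapsto\theta'$ given by
$$\theta_e':=\min\left\{1,\left(\frac{\sigma_e(\Phi^\theta)}{\delta\,a(\theta)\ell_e^\gamma}-1\right)_+\right\}$$
if $e$ is free and $\ell_e\ge r_n$, and by $\theta_e':=0$ otherwise.

We have $\sigma_e(\Phi^\theta)^2\le\sup|\Phi^\theta|^2\,\pi_e(B(x_0,2r_{-n}))$, and $\sup|\Phi^\theta|$ is bounded uniformly in $\theta$. Thus $\theta_e'=0$ when $\ell_e$ is large and, at each of the finitely many remaining scales, when $z_e$ is far from $x_0$. So $\theta'$ is supported in a finite set $F$ independent of $\theta$. By Lemma \ref{lem-Phi}, the map is continuous on $[0,1]^F$, and by Brouwer's theorem it has a fixed point.

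From now on, $\theta$ is this fixed point, and we write $\Phi$, $a$, and $\sigma_e:=\sigma_e(\Phi)$. For free $e$ with $\ell_e\ge r_n$,
\begin{equation}\label{rule}
\theta_e>0\ \Longrightarrow\ \sigma_e>\delta a\ell_e^\gamma,\qquad\sigma_e\ge2\delta a\ell_e^\gamma\ \Longrightarrow\ \theta_e=1.
\end{equation}
Our task is to prove that $a\lss1$.

For an integer $k\le n$, write $r:=r_k$ and
$$w(x):=\sum_{\ell_e\ge r}\kappa_e\varphi_e(x)\gtrsim r^{-\beta},\qquad T(x):=\frac1{w(x)}\sum_{\ell_e\ge r}\kappa_e\varphi_e(x)\Phi_e.$$
The part of $L_n^\theta\Phi$ that comes from the scales $\ell_e\ge r$ is $w(\Phi-T)$. It is essential that the constants without a star in the next lemma do not depend on the weights.

\begin{lemma}\label{lem-comp}
For each $k\le n$, there is a map $\wt\Phi$ such that $v:=\Phi-\wt\Phi$ satisfies
$$[\wt\Phi]_1\ls ar^{\gamma-1},\qquad|v|\ls ar^\gamma,\qquad\langle\Phi-T,v\rangle\ge|v|^2,\qquad|v_j|\lss r_j^\gamma\quad(|j|\le n).$$
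\end{lemma}

\begin{proof}
If $\ell_e\ge r$, then $|\Phi_e-\Phi(x)|\ls a[\ell_e+d(x,z_e)]^\gamma$. Since $\sum_{\ell_e\ge r}\kappa_e\varphi_e(x)[\Phi_e-T(x)]=0$, we have
$$T(y)-T(x)=\frac1{w(y)}\sum_{\ell_e\ge r}\kappa_e[\varphi_e(y)-\varphi_e(x)][\Phi_e-T(x)].$$
Hence, by Lemma \ref{lem-phi}(ii), for $d(x,y)\le r$,
\begin{equation}\label{target}
|T(x)-T(y)|\ls\frac{d(x,y)}r\big[ar^\gamma+|T(x)-\Phi(x)|\big].
\end{equation}
The same calculation applies to $\Psi:=U_k\Phi$. By Lemma \ref{lem-phi}(iii), $|\Psi-\Phi|\le\rho:=C_1ar^\gamma$ for a suitable $C_1\ge1$. So $|\Psi(x)-\Psi(y)|\ls\rho\,d(x,y)/r$ when $d(x,y)\le r$.

Let $\Pi$ be the nearest point projection onto the closed ball of radius $\rho$ about the origin, and define
$$\wt\Phi:=\Psi+\Pi(T-\Psi).$$
Then $|v|\le2\rho$. Since $\Phi-\Psi$ lies in that ball, $\langle T-\wt\Phi,\Phi-\wt\Phi\rangle\le0$, which is the third inequality. The fourth follows from \eqref{source}, because $\wt\Phi(x)$ is a convex combination of $\Psi(x)$ and $T(x)$, and hence an average of values of $\Phi$.

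Finally, the projection satisfies
$$|\Pi u-\Pi u'|\le\frac{2\rho\,|u-u'|}{\max\{|u|,\rho\}}.$$
Take $u:=T(x)-\Psi(x)$ and $u':=T(y)-\Psi(y)$ with $d(x,y)\le r$. By \eqref{target}, $|u-u'|\ls(\rho+|u|)\,d(x,y)/r$, so $|\wt\Phi(x)-\wt\Phi(y)|\ls\rho\,d(x,y)/r$. For $d(x,y)>r$, the same bound follows from $|v|\le2\rho$ and the definition of $a$.
\end{proof}

We now test the equation for $\Phi$ against $v$.

\begin{lemma}\label{lem-energy}
There is a constant $C_2\ge1$, independent of $\delta$, $G$, $M$, and $K$, with the following property. Suppose that $C_2G^{\gamma-1}\le\delta/2$. Let $k\le n$, $x_1\in X$, and $\eta(x):=[1+d(x,x_1)/r]^{-Q-1}$. Then
\begin{equation}\label{energy}
r^{-\beta}\int_X\eta|v|^2\,d\mu+K\sum_{r_n\le\ell_e<r}t_{k(e)}^{-1}\theta_em_e\eta(z_e)\sigma_e^2\le\left(CM^{\beta-2}a^2+C_*a\right)r^{2\gamma-\beta}V(x_1,r).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{test}
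\int_X\eta\langle L_n^\theta\Phi,v\rangle\,d\mu=\int_X\eta w\langle\Phi-T,v\rangle\,d\mu+\sum_{r_n\le\ell_e<r}\kappa_em_e\mathrm I_e,
\end{equation}
where $\mathrm I_e:=\int_X\langle\Phi-\Phi_e,\eta v\rangle\,d\pi_e$.

We first bound the left-hand side. By \eqref{source}, Lemma \ref{lem-comp}, and $\gamma<\beta<2\gamma$,
$$|\langle L_n^\theta\Phi,v\rangle|\lss ar^\gamma\sum_{j\le k}r_j^{\gamma-\beta}+\sum_{j>k}r_j^{2\gamma-\beta}\lss ar^{2\gamma-\beta}.$$
Also $\int_X\eta\,d\mu\ls V(x_1,r)$. The first term on the right of \eqref{test} is at least $cr^{-\beta}\int_X\eta|v|^2\,d\mu$.

To estimate $\mathrm I_e$, write $\eta=\eta(z_e)+[\eta-\eta(z_e)]$. By Lemmas \ref{lem-comp} and \ref{lem-phi}(i),
$$\int_X\langle\Phi-\Phi_e,v\rangle\,d\pi_e\ge\sigma_e^2-\sigma_e\,\sigma_e(\wt\Phi)\ge\sigma_e^2-C\sigma_ear^{\gamma-1}\ell_e.$$
Moreover, since $\ell_e<r$,
$$|\eta(x)-\eta(z_e)|\ls\eta(z_e)\frac{\ell_e}r\left[1+\frac{d(x,z_e)}{\ell_e}\right]^{Q+2}.$$
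Using $|v|\ls ar^\gamma$, the Cauchy--Schwarz inequality, and Lemma \ref{lem-phi}(i), we arrive at
\begin{equation}\label{Ie}
\mathrm I_e\ge\eta(z_e)\,\sigma_e\left(\sigma_e-C_2ar^{\gamma-1}\ell_e\right).
\end{equation}
This defines $C_2$.

If $\theta_e>0$ and $\ell_e<r$, then $\ell_e\le r/G$ because of the gap. By \eqref{rule},
$$C_2ar^{\gamma-1}\ell_e\le C_2G^{\gamma-1}a\ell_e^\gamma\le\sigma_e/2,$$
and so $\mathrm I_e\ge\eta(z_e)\sigma_e^2/2$. This handles the part $K\theta_e/t_{k(e)}$ of $\kappa_e$.

For the basic part, \eqref{Ie} gives $\mathrm I_e\ge-C\eta(z_e)a^2r^{2\gamma-2}\ell_e^2$. The balls $B(z_e,r_j/2)$ with $\ell_e=r_j$ are disjoint, so $\sum_{\ell_e=r_j}m_e\eta(z_e)\ls V(x_1,r)$ for $j>k$. The basic part therefore contributes at least
$$-Ca^2r^{2\gamma-2}V(x_1,r)\sum_{j>k}r_j^{2-\beta}\ge-CM^{\beta-2}a^2r^{2\gamma-\beta}V(x_1,r).$$
Inserting these estimates into \eqref{test} yields \eqref{energy}.
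\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-core}]
Given $\delta$, choose $G$ with $C_2G^{\gamma-1}\le\delta/2$. Then choose $M\ge G^{Q+4}$ and, lastly, $K:=C_3\delta^{-2}M^{Q+2}$ with a large constant $C_3$. The number $\delta$ is fixed in Step 3; no constant without a star depends on it.

We may assume that $C_*a\le M^{\beta-2}a^2$ in \eqref{energy}, since otherwise $a\lss1$. The right-hand side of \eqref{energy} is then at most $CM^{\beta-2}a^2r^{2\gamma-\beta}V(x_1,r)$.

\emph{Step 1) Free indices.} We claim that
\begin{equation}\label{free}
\sigma_e<2\delta a\ell_e^\gamma\quad\text{if $e$ is free and }\ell_e\ge r_n.
\end{equation}
If not, then $\theta_e=1$ by \eqref{rule}. Apply \eqref{energy} with $k:=k(e)-1$ and $x_1:=z_e$, keeping only the term indexed by $e$. Since $\ell_e\ge r/M$ and $m_e\gtrsim M^{-Q}V(z_e,r)$, we get $K\delta^2M^{-Q-2}\ls1$. This is false when $C_3$ is large.

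\emph{Step 2) The gaps.} Any other index with $\ell_e\ge\eps$ satisfies $u:=\ell_e/r\in[1/G,1)$, where $r=r_k$ for some $k\le n$. We estimate $\sigma_e$ in two ways.

First, take a basic $e'$ with $\ell_{e'}=r$ and $d(z_e,z_{e'})\le r$. Then $\pi_e\le Cu^{-Q}\pi_{e'}$, so \eqref{free} gives
$$\sigma_e\ls u^{-Q/2}\sigma_{e'}\ls\delta u^{-Q/2-1}a\ell_e^\gamma.$$
Second, apply \eqref{energy} with $x_1:=z_e$. Since $\varphi_e\le\eta$ and $m_e\gtrsim G^{-Q}V(z_e,r)$, we obtain $\int_X|v|^2\,d\pi_e\ls G^QM^{\beta-2}a^2r^{2\gamma}$. Hence, by the choice of $M$,
$$\sigma_e\le\sigma_e(\wt\Phi)+\sigma_e(v)\ls\left(u^{1-\gamma}+G^{Q/2+1}M^{\beta/2-1}\right)a\ell_e^\gamma\ls u^{1-\gamma}a\ell_e^\gamma.$$
Let $\tau:=(1-\gamma)/(Q/2+2-\gamma)$. The geometric mean of the two estimates with weights $\tau$ and $1-\tau$ does not involve $u$. Together with \eqref{free}, it gives
\begin{equation}\label{allscales}
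\sigma_e\ls\delta^\tau a\ell_e^\gamma\quad\text{whenever }\ell_e\ge\eps.
\end{equation}

\emph{Step 3) Chaining.} For $k=n$, we have $w(\Phi-T)=L_n^\theta\Phi$. Hence Lemma \ref{lem-comp} and \eqref{source} give $|v|\le|L_n^\theta\Phi|/w\lss r_n^\gamma$ everywhere.

For $x\in X$ and dyadic $\ell$, choose $e(x,\ell)\in\CA$ of scale $\ell$ whose center is within $\ell$ of $x$. Then
$$|\Phi(x)-\Phi_{e(x,\eps)}|\le2\sup|v|+Car_n^{\gamma-1}\eps\le(C_*+C\delta a)\eps^\gamma.$$
If $\ell_{e'}\in\{\ell_e,2\ell_e\}$ and $d(z_e,z_{e'})\le4\ell_e$, then $\pi_{e'}\le C\pi_e$, so $|\Phi_e-\Phi_{e'}|\ls\sigma_e$.

Given $x,y\in X$, let $\ell$ be the dyadic number in $[d(x,y)+\eps,2d(x,y)+2\eps)$. Pass from $e(x,\eps)$ up to $e(x,\ell)$, then to $e(y,\ell)$, and down to $e(y,\eps)$. Summing \eqref{allscales} along this chain, we obtain
$$|\Phi(x)-\Phi(y)|\le(C_*+C_4\delta^\tau a)[d(x,y)+\eps]^\gamma.$$
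Thus $a\le1+C_*+C_4\delta^\tau a$, where $C_4$ is independent of $\delta$, $G$, $M$, and $K$. Fix $\delta$ with $C_4\delta^\tau\le1/2$. Since $a<\infty$, we conclude that $a\lss1$, and Proposition \ref{prop-core} follows.
\end{proof}

\section{Markov approximations of the identity}\label{s5}

In this section, we prove our main result. The parameters $G$, $M$, and $K$ are now fixed, so we drop the stars. For a symmetric kernel $J\sim J_0$, the form
$$\CE(f):=\frac12\iint_{x\ne y}|f(x)-f(y)|^2J(x,y)\,d\mu(x)\,d\mu(y)$$
is closed on $\{f\in L^2(X):\ \CE(f)<\infty\}$. Let $L$ be its self-adjoint operator and $P_t:=e^{-tL}$. By Lemma \ref{lem-E}(iv), every Lipschitz function $f$ with bounded support belongs to $\Dom(L)$, and
$$Lf(x)=\int_X[f(x)-f(y)]J(x,y)\,d\mu(y).$$

\begin{theorem}\label{thm-main}
Let $(X,d,\mu)$ be a doubling metric measure space and $0<\gamma<\beta<1$. There is a symmetric kernel $J\sim J_0$ such that, for every $r>0$, the operator $S_r:=P_{r^\beta}$ has a continuous symmetric kernel with the following properties:
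\begin{enumerate}
\item (the \emph{size condition}) $0\le S_r(x,y)\ls E_r(x,y)$;
\item (the \emph{conservation law}) $\int_XS_r(x,y)\,d\mu(y)=1$;
\item (the \emph{regularity condition}) if $d(x,x')\le[r+d(x,y)]/2$, then
$$|S_r(x,y)-S_r(x',y)|\ls\left[\frac{d(x,x')}{r+d(x,y)}\right]^\gamma E_r(x,y);$$
\item (the \emph{lower bound}) if $d(x,y)\le cr$, then $S_r(x,y)\gtrsim1/V(x,r)$.
\end{enumerate}
All constants depend only on $C_\mu$, $Q$, $\beta$, and $\gamma$.
\end{theorem}

\begin{proof}
Throughout the proof, $t=r^\beta$.

\emph{Step 1) The limit operator.} Let $\theta^n$ be given by Proposition \ref{prop-core}, with weights $\kappa_e^n$, and put $L_n:=L_n^{\theta^n}$. Along a subsequence, $\theta^n\to\theta$ pointwise on $\CA$. Take $J:=J^\theta$. The forms of $L_n$ and $L$ are
$$\sum_{\ell_e\ge r_n}\kappa_e^nm_e\sigma_e(f)^2\quad\text{and}\quad\sum_{e\in\CA}\kappa_em_e\sigma_e(f)^2.$$
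Each $\sigma_e^2$ is weakly lower semicontinuous on $L^2(X)$, so Fatou's lemma gives the first hypothesis of Lemma \ref{lem-mosco}. The second follows by dominated convergence, because, by Lemma \ref{lem-J}, the form with the largest admissible weights is comparable with $\CE$.

Also $U_n\to I$ strongly on $L^2(X)$, since the $U_n$ are uniformly bounded and convergence holds on Lipschitz functions with bounded support. Thus $e^{-tL_n}U_n\to P_t$ strongly. By Lemma \ref{lem-upper}, $P_t$ has a symmetric kernel between $0$ and $CE_r$ almost everywhere.

Since $e^{-tL_n}U_n1=1$, for large $R$ we have
$$1-CtR^{-\beta}\le e^{-tL_n}U_n\mathbf 1_{B(x_0,R)}\le1\quad\text{on }B(x_0,R/2).$$
Letting $n\to\infty$ and then $R\to\infty$ gives $P_t1=1$. In particular, $P_t$ is a contraction on every $L^p(X)$.

\emph{Step 2) Time averages.} Let $H_j:=t_j^{-1}\int_{t_j}^{2t_j}P_s\,ds$. We claim that
\begin{equation}\label{Hj}
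[H_jg]_\gamma\ls r_j^{-\gamma}\|g\|_\infty.
\end{equation}
Let $|g|\le1$ have bounded support, let $n\ge|j|$, and put $u_n(x):=\int_Xh_j(x,y)g(y)\,d\mu(y)$. On $B(x_0,r_{-n})$,
$$u_n(x)=r_j^{-\gamma}\big\langle\Phi_j(x),\,g\,q_{r_j}(x,\cdot)^{1/2}\big\rangle.$$
By Proposition \ref{prop-core}, \eqref{source}, and Lemma \ref{lem-E}(v),
$$|u_n(x)-u_n(x')|\ls r_j^{-\gamma}[d(x,x')+r_n/G]^\gamma$$
on this ball when $d(x,x')\le r_j$. For larger distances this is trivial, as $|u_n|\le1$. A subsequence of $u_n$ converges to $H_jg$ almost everywhere, which proves \eqref{Hj} for such $g$. General $g\in L^\infty(X)$ are handled by truncation.

\emph{Step 3) Fixed times.} We next show that
\begin{equation}\label{smooth}
[P_tg]_\gamma\ls t^{-\gamma/\beta}\|g\|_\infty.
\end{equation}
Fix an integer $m\ge1+3Q/(2\beta)$ and put $R_j:=(I-H_j)^m$. As $I-R_j$ is $H_j$ times a polynomial in $H_j$, it also satisfies \eqref{Hj}.

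Let $t_j\le t$. The kernel of $R_jP_t$ is at most $CE_r$ in absolute value. Now write $R_jP_t=P_{t/3}(R_jP_{t/3})P_{t/3}$. By the spectral theorem, the middle factor has $L^2$ norm at most $C(t_j/t)^m$, so the kernel is also at most
$$C(t_j/t)^m[V(x,r)V(y,r)]^{-1/2}.$$
Use the second bound for $d(x,y)\le\lambda r$ and the first elsewhere, with $\lambda:=(t/t_j)^{1/\beta}$. This gives
$$\|R_jP_t\|_{L^\infty\to L^\infty}\ls(t_j/t)^m\lambda^{3Q/2}+\lambda^{-\beta}\ls t_j/t.$$
Choose $k$ with $t_k\le t<t_{k-1}$. Then, in $L^\infty(X)$,
$$P_tg=(I-R_k)P_tg+\sum_{j\ge k}\big[(I-R_{j+1})R_j-(I-R_j)R_{j+1}\big]P_tg.$$
Hence $[P_tg]_\gamma\ls\sum_{j\ge k}r_j^{-\gamma}(t_j/t)\|g\|_\infty$, and \eqref{smooth} follows from $\gamma<\beta$.

By \eqref{smooth} and the kernel bound, for every $x$, evaluation of $P_tg$ at $x$ is integration of $g$ against a function $\wt p_t(x,\cdot)$ between $0$ and $CE_r(x,\cdot)$. Put
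$$p_t(x,y):=\int_X\wt p_{t/2}(x,z)\,\wt p_{t/2}(y,z)\,d\mu(z).$$
This is a symmetric kernel of $P_t$, and $p_t(\cdot,y)=P_{t/2}[\wt p_{t/2}(y,\cdot)]$. So $[p_t(\cdot,y)]_\gamma\ls r^{-\gamma}/V(y,r)$. This proves continuity, (i), (ii), and (iii) in the case $d(x,y)\le r$.

By (i) and (ii), $p_{t/2}(x,\cdot)$ has mass at least $1/2$ on $B(x,Cr)$. The Cauchy--Schwarz inequality gives $p_t(x,x)\gtrsim1/V(x,r)$, and (iv) follows from the H\"older estimate just obtained.

\emph{Step 4) Off-diagonal regularity.} Let $R:=d(x,y)>r$ and $V:=V(x,R)$. Take $0\le\chi\le1$ with $[\chi]_1\le8/R$, $\chi=1$ on $B(x,R/8)$, and $\chi=0$ off $B(x,R/4)$. By Lemma \ref{lem-E}(iv), the operator
$$\mathcal Cu(z):=\int_X[\chi(z)-\chi(z')]u(z')J(z,z')\,d\mu(z')$$
has norm at most $CR^{-\beta}$ on $L^2(X)$ and on $L^\infty(X)$. Expanding the bilinear form gives $\CE(\chi u,f)-\CE(u,\chi f)=\langle\mathcal Cu,f\rangle$. Hence $L(\chi u)=\chi Lu+\mathcal Cu$ for $u\in\Dom(L)$.

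Let $u_s:=p_s(\cdot,y)$ for $s\in(0,t]$. Outside $B(y,R/4)$ we have $u_s\ls sR^{-\beta}/V$, so $\chi u_s\to0$ in $L^2(X)$ as $s\to0$. Differentiating $P_{t-s}(\chi u_s)$ in $s$, we obtain
$$\chi u_t=\int_0^tP_{t-s}(f_s+g_s)\,ds,$$
where
$$f_s(z):=\chi(z)\int_{B(y,R/4)}u_s(z')J(z,z')\,d\mu(z')\quad\text{and}\quad g_s:=\mathcal C\big(u_s\mathbf 1_{X\setminus B(y,R/4)}\big).$$
We have $\|g_s\|_\infty\ls tR^{-2\beta}/V$. By Lemma \ref{lem-J}, $\|f_s\|_\infty+R[f_s]_1\ls R^{-\beta}/V$, and hence $\|Lf_s\|_\infty\ls R^{-2\beta}/V$.

From $P_\tau f_s=f_s-\int_0^\tau P_{\tau'}Lf_s\,d\tau'$ and \eqref{smooth}, we get $[P_\tau f_s]_\gamma\ls R^{-\beta-\gamma}/V$ for $\tau\le t\le R^\beta$. Applying \eqref{smooth} also to $g_s$, we conclude that
$$[\chi u_t]_\gamma\ls\frac{tR^{-\beta-\gamma}+t^{2-\gamma/\beta}R^{-2\beta}}V\ls R^{-\gamma}E_r(x,y).$$
This is (iii) when $d(x,x')<R/8$. In the remaining range, (iii) follows from (i) and Lemma \ref{lem-E}(i). Theorem \ref{thm-main} is proved.
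\end{proof}

\begin{remark}
The kernel $J$ depends on $\gamma$, and we do not know whether the exponent $1$ can be attained. An exponent above $1$ is impossible already on $\R$. Unlike Coifman's kernels, our $S_r$ have polynomial decay rather than bounded support, as do the approximations of the identity in \cite{hmy}. In return, they form a semigroup in the parameter $r^\beta$.
\end{remark}

\section{Fractional derivatives and fractional integrals}\label{s6}

In this section, we answer Question \ref{q2}. Let $S_r$ and $L$ be as in Theorem \ref{thm-main}, let $\alpha\in(0,\gamma)$, and put $b:=\alpha/\beta$. Substituting $t=r^\beta$ in \eqref{DI} gives
\begin{equation}\label{powers}
D_\alpha=\frac{\Gamma(1-b)}\alpha L^b\quad\text{and}\quad I_\alpha=\frac{\Gamma(b)}\beta L^{-b}.
\end{equation}
On $L^p(X)$, we regard $D_\alpha$ as the closed operator given by this fractional power of the generator.

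\begin{definition}
For $f\in L^1_{\rm loc}(X)$, let
$$o_f(x,r):=\frac1{V(x,r)}\int_{B(x,r)}|f(y)-f(x)|\,d\mu(y),\qquad\CS_\alpha f(x):=\left(\int_0^\infty\left[\frac{o_f(x,r)}{r^\alpha}\right]^2\frac{dr}r\right)^{1/2}.$$
For $p\in(1,\infty)$, the \emph{Triebel--Lizorkin space} $F^\alpha_{p,2}(X)$ consists of all $f\in L^p(X)$ with $\CS_\alpha f\in L^p(X)$.
\end{definition}

This is Strichartz's description \cite{str}. For the relation of such descriptions to other definitions on metric spaces, see \cite{my,gkz}.

\begin{theorem}\label{thm-frac}
Let $(X,d,\mu)$ be a doubling metric measure space and $0<\gamma<\beta<1$. For the approximation of the identity in Theorem \ref{thm-main}, the following hold for every $\alpha\in(0,\gamma)$.
\begin{enumerate}
\item On Lipschitz functions with bounded support, $D_\alpha f(x)=\int_X[f(x)-f(y)]J_\alpha(x,y)\,d\mu(y)$. Here $J_\alpha$ is symmetric, $J_\alpha(x,y)\sim[V(x,y)d(x,y)^\alpha]^{-1}$, and, if $d(x,x')\le d(x,y)/2$,
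$$|J_\alpha(x,y)-J_\alpha(x',y)|\ls[d(x,x')/d(x,y)]^\gamma J_\alpha(x,y).$$
\item $D_\alpha I_\alpha=\frac\pi{\alpha\beta\sin(\pi b)}\,I$ on the domain of $I_\alpha$. This domain is dense in $L^2(X)$ if $\mu(X)=\infty$, and in the subspace of functions of mean zero if $\mu(X)<\infty$.
\item For $p\in(1,\infty)$, the domain of $D_\alpha$ in $L^p(X)$ is $F^\alpha_{p,2}(X)$, and $\|D_\alpha f\|_p\sim\|\CS_\alpha f\|_p$.
\item If $0<s<\gamma-\alpha$ and $f\in F^\alpha_{2,2}(X)$, then $[D_\alpha f]_s\sim[f]_{s+\alpha}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $J_\alpha(x,y)=\int_0^\infty S_r(x,y)r^{-\alpha-1}\,dr$, so (i) follows by integrating the estimates of Theorem \ref{thm-main}. Part (ii) follows from \eqref{powers} and the spectral theorem, because $J>0$ implies that the null space of $L$ contains only constants.

To prove (iii), let $f\in L^p(X)$ and put
$$\rho_k:=2^{k/\beta},\qquad F_k:=f-P_{2^k}f,\qquad\mathcal Gf:=\Big(\sum_{k\in\Z}\rho_k^{-2\alpha}|F_k|^2\Big)^{1/2}.$$
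By \eqref{doub}, $(\CS_\alpha f)^2\sim\sum_k[\rho_k^{-\alpha}o_f(\cdot,\rho_k)]^2$. Theorem \ref{thm-main}(i) and (ii) give $|F_k|\ls\sum_{i\ge0}2^{-i}o_f(\cdot,\rho_{k+i})$. Since $\alpha<\beta$, it follows that $\mathcal Gf\ls\CS_\alpha f$.

Conversely, for $N>k$,
$$f=F_k+\sum_{j=k}^{N-1}P_{2^j}F_j+P_{2^N}f.$$
If $d(x,y)<\rho_k\le\rho_j$, then Theorem \ref{thm-main} gives
$$|P_{2^j}h(x)-P_{2^j}h(y)|\ls(\rho_k/\rho_j)^\gamma\CM h(x).$$
Letting $N\to\infty$, we find that, almost everywhere,
$$o_f(\cdot,\rho_k)\ls|F_k|+\sum_{j\ge k}(\rho_k/\rho_j)^\gamma\CM F_j.$$
Since $\alpha<\gamma$, Young's inequality and Lemma \ref{lem-fs} give $\|\CS_\alpha f\|_p\ls\|\mathcal Gf\|_p$. Thus $\|\CS_\alpha f\|_p\sim\|\mathcal Gf\|_p$.

Now let $\psi(z):=z^{-b}(1-e^{-z})$ and $\wt\psi(z):=z^be^{-z}$. On each sector of half-angle less than $\pi/2$, the sums $\sum_k\pm\psi(2^kz)$ and $\sum_k\pm\wt\psi(2^kz)$ are uniformly bounded. By Lemma \ref{lem-cow} and Khintchine's inequality, the square functions built from $\psi(2^kL)$ and from $\wt\psi(2^kL)$ are bounded on $L^p(X)$ and on $L^{p'}(X)$.

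If $f\in\Dom(L^b)$ and $g:=L^bf$, then $\psi(2^kL)g=\rho_k^{-\alpha}F_k$, so $\|\mathcal Gf\|_p\ls\|g\|_p$. Moreover, $\|P_tg\|_p\ls t^{-b}\|f\|_p\to0$ as $t\to\infty$, and so
$$g=\sum_k(P_{2^k}-P_{2^{k+1}})g=\sum_k\wt\psi(2^kL)\psi(2^kL)g.$$
Duality then gives $\|g\|_p\ls\|\mathcal Gf\|_p$.

Finally, suppose only that $f,\mathcal Gf\in L^p(X)$. Then $P_tf\in\Dom(L^b)$ and $\mathcal G(P_tf)\le P_t(\mathcal Gf)$, so $L^bP_tf$ stays bounded in $L^p(X)$ as $t\to0$. Since $L^b$ is closed and $L^p(X)$ is reflexive, $f\in\Dom(L^b)$. This proves (iii).

For (iv), we first note that, for $h\in L^2(X)$ and $\nu\in(0,\gamma)$,
\begin{equation}\label{holder}
[h]_\nu\sim\sup_{t>0}t^{-\nu/\beta}\|h-P_th\|_\infty.
\end{equation}
The supremum is at most $C[h]_\nu$ by Theorem \ref{thm-main}(i) and (ii). Conversely, suppose that it equals $1$. Up to a constant, $h=\sum_kP_{2^k}(h-P_{2^k}h)$. The $k$th term has supremum norm at most $\rho_k^\nu$ and, by \eqref{smooth}, $\gamma$-H\"older seminorm at most $C\rho_k^{\nu-\gamma}$. Splitting the sum at $\rho_k\sim d(x,y)$ gives $[h]_\nu\ls1$.

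Let $g:=L^bf$, which is a constant multiple of $\int_0^\infty(f-P_\tau f)\tau^{-b-1}\,d\tau$. By \eqref{holder},
$$\|g-P_tg\|_\infty\ls[f]_{s+\alpha}\int_0^\infty\min\{t,\tau\}^{(s+\alpha)/\beta}\tau^{-b-1}\,d\tau\ls[f]_{s+\alpha}\,t^{s/\beta}.$$
In the other direction, let $k_t(\tau):=[\tau^{b-1}-(\tau-t)^{b-1}\mathbf 1_{\{\tau>t\}}]/\Gamma(b)$. This function is integrable, has integral zero, and has Laplace transform $\lambda^{-b}(1-e^{-t\lambda})$. Hence
$$f-P_tf=\int_0^\infty k_t(\tau)(P_\tau g-g)\,d\tau,$$
and $\|f-P_tf\|_\infty\ls[g]_s\,t^{(s+\alpha)/\beta}$ because $s+\alpha<\beta$. Now \eqref{holder} yields (iv), and the proof of Theorem \ref{thm-frac} is complete.
\end{proof}

\begin{remark}
Since $\gamma<1$ is arbitrary, Theorem \ref{thm-frac} covers every order in $(0,1)$ on a metric space, and hence every order in $(0,\vartheta)$ on a space of homogeneous type of order $\vartheta$. This range cannot be enlarged in general: on $\R$, if $\alpha\ge1$, then $\CS_\alpha f=\infty$ at every point where $f$ has a non-zero derivative.
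\end{remark}

\section{A counterexample for Coifman's approximation of the identity}\label{s7}

In this section, we answer Question \ref{q1}. As in Meyers' classical example for elliptic equations \cite{mey}, the obstruction is a homogeneous solution of low regularity.

We recall the construction used in \cite{gsv} (see also \cite[Section 2.2]{mar}). Let $h$ be smooth and non-increasing on $[0,\infty)$, with $h=1$ on $[0,1/2]$ and $h=0$ on $[2,\infty)$. On a normal space $(X,\varrho,\mu)$, let $T_r$ have kernel $r^{-1}h(\varrho(x,y)/r)$, and define
\begin{equation}\label{coif}
S_rf:=\phi_rT_r\big(\psi_rT_r(\phi_rf)\big),\quad\text{where }\phi_r:=\frac1{T_r1}\text{ and }\psi_r:=\frac1{T_r\phi_r}.
\end{equation}
For $\lambda\in[0,\infty)$ and $x,y\in\R$, put
$$\varrho_\lambda(x,y):=|x-y|+\lambda\min\{|x|,|y|\}\,\mathbf 1_{\{xy<0\}}.$$
This function is comparable with $|x-y|$ and Lipschitz in each variable. Hence $(\R,\varrho_\lambda,dx)$ is a normal space of homogeneous type of order $1$.

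\begin{theorem}\label{thm-counter}
Let $\alpha\in(0,1)$ and $p\in(1/\alpha,\infty)$. There is a $\lambda\in(0,\infty)$ such that, on $(\R,\varrho_\lambda,dx)$, the operators given by \eqref{DI} and \eqref{coif} satisfy
$$\inf\left\{\frac{\|D_\alpha I_\alpha g\|_p}{\|g\|_p}:\ 0\ne g\in C_c^\infty(\R\setminus\{0\})\right\}=0.$$
In particular, for every $\alpha\in(1/2,1)$, there is such a space on which $D_\alpha I_\alpha$ is not invertible on $L^2$.
\end{theorem}

\begin{proof}
We also allow $\lambda=\infty$, for which $T_r(x,y):=0$ when $xy<0$. Uniformly in $\lambda\in[0,\infty]$, we have $1/2\le T_r1\le4$. Hence
$$0\le S_r(x,y)\le Cr^{-1}\mathbf 1_{\{|x-y|\le4r\}}.$$
By dominated convergence, $S_r(x,y)$ is continuous in $\lambda\in[0,\infty]$.

Let $J_\lambda$ and $I_\lambda$ be the kernels of $D_\alpha$ and $I_\alpha$. They are symmetric and invariant under $(x,y)\mapsto(-x,-y)$. They are homogeneous of degrees $-1-\alpha$ and $\alpha-1$, and at most $C|x-y|^{-1-\alpha}$ and $C|x-y|^{\alpha-1}$, respectively. Put $s:=\alpha-1/p\in(0,\alpha)$ and
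$$m(\lambda):=\int_\R\big(1-\sgn(y)|y|^s\big)J_\lambda(1,y)\,dy.$$
This function is continuous on $[0,\infty]$.

For $\lambda=0$, we have $J_0(x,y)=c|x-y|^{-1-\alpha}$ with $c>0$, and integration by parts gives
$$m(0)=\frac{cs}\alpha\int_0^\infty\big(|1-y|^{s-1}-(1+y)^{s-1}\big)y^{-\alpha}\,dy>0.$$
For $\lambda=\infty$, the kernel $J_\infty(1,y)$ vanishes for $y<0$ and is positive for $y>0$. Substituting $y\mapsto1/y$ on $(1,\infty)$, we find that
$$m(\infty)=\int_0^1(1-y^s)(1-y^{\alpha-1-s})J_\infty(1,y)\,dy<0.$$
Hence we can fix $\lambda\in(0,\infty)$ with $m(\lambda)=0$.

Let $u\in C_c^\infty(\R)$ and $g(x):=\sgn(x)|x|^{-1/p}u(\log|x|)$, so that $\|g\|_p^p=2\|u\|_p^p$. By homogeneity, $I_\alpha g(x)=\sgn(x)|x|^sv(\log|x|)$, where
$$v(\xi):=\int_0^\infty[I_\lambda(1,y)-I_\lambda(-1,y)]\,y^{-1/p}\,u(\xi+\log y)\,dy.$$
Since $\lambda<\infty$, we have $|S_r(1,y)-S_r(-1,y)|\ls r^{-2}$, so the bracket is $O(y^{\alpha-2})$ as $y\to\infty$. Thus $v$ is the convolution of $u$ with a finite measure, and $\|v'\|_p\ls\|u'\|_p$.

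Using $m(\lambda)=0$, for $x=e^\xi$ we obtain
$$D_\alpha I_\alpha g(x)=x^{-1/p}\int_\R\sgn(y)|y|^s\,[v(\xi)-v(\xi+\log|y|)]\,J_\lambda(1,y)\,dy.$$
The function $D_\alpha I_\alpha g$ is odd, and $\int_\R|y|^s\,\big|\log|y|\big|\,J_\lambda(1,y)\,dy<\infty$ because $s<\alpha<1$. By Minkowski's inequality,
$$\|D_\alpha I_\alpha g\|_p\ls\|v'\|_p\ls\|u'\|_p.$$
Replacing $u$ by $u(\cdot/N)$ divides $\|u'\|_p/\|u\|_p$ by $N$. Letting $N\to\infty$ proves Theorem \ref{thm-counter}.
\end{proof}

\begin{remark}
Theorem \ref{thm-counter} shows that the smallness assumption in \cite{gsv} cannot be removed for the approximation \eqref{coif}. It makes no claim about $L^2$ when $\alpha\le1/2$. By Theorem \ref{thm-frac}, the failure is due to the approximation and not to the underlying space.
\end{remark}

\end{document}
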